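\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ce}{c_{\rm EHZ}}
\newcommand{\ct}{c_{{\rm EHZ},\tau_0}}
\newcommand{\cl}{\bar c_{\rm lin}}
\newcommand{\wid}{{\rm width}}

\begin{document}

\title{Symplectic capacities under central symmetrization\\
and applications to billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that central symmetrization multiplies the Ekeland--Hofer--Zehnder
capacity of a convex body in $\R^{2n}$ by at most $O(\log n)$, and that this
order is attained. The largest ratio of the linear cylindrical capacity to the
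Ekeland--Hofer--Zehnder capacity also has order $\log n$. Thus the
dimension-free theorem of Gluskin and Ostrover does not extend to bodies
without central symmetry. We also prove that in every dimension the shortest
closed billiard trajectories in a body of constant width, or in a fat
ball-polyhedron, have period two. This solves a problem of K.~Bezdek.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

In Clarke's dual action principle \cite{Cl79} a convex body enters only through
its support function: the action of a closed characteristic becomes the length
of a closed curve, measured with that function. Artstein-Avidan and Ostrover
\cite{AAO08,AAO14} derived from this a Brunn--Minkowski inequality for the
Ekeland--Hofer--Zehnder capacity $\ce$, as well as estimates for billiards.
Jin and Lu \cite{JL20} developed the method for brake orbits and the
symmetric capacity $\ct$. In this paper we use the same description of the
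action to obtain estimates in the direction opposite to the Brunn--Minkowski
inequality. In both of our applications the dual curve is compared with the
polygons inscribed in it.

\vspace*{4pt}\noindent{\bf Notation.}
We identify $\R^{2n}$ with $\C^n$ by $z=q+ip$. Then $J_0$ is multiplication by
$i$, $\omega_0(u,v)=\langle J_0u,v\rangle$, and $\tau_0$ is complex
conjugation. $B^m$ is the closed Euclidean unit ball of $\R^m$, and
$H_n=1+\frac12+\cdots+\frac1n$. A {\bf convex body} is a compact convex set with
interior points. For a convex body $K$ put
$$
h_K(v)=\max_{x\in K}\langle x,v\rangle,\qquad w_K(v)=h_K(v)+h_K(-v),\qquad
\wid(K)=\min_{|v|=1}w_K(v).
$$
The {\bf central symmetrization} of $K$ is $\widehat K=\frac12(K-K)$.

\subsection{A reverse Brunn--Minkowski inequality and the linear cylindrical
capacity}

Since $\ce(-K)=\ce(K)$, the Brunn--Minkowski inequality of
\cite{AAO08,AAO14} gives
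\begin{equation}\label{e:BM}
\ce(K)\le \ce(\widehat K)
\end{equation}
for every convex body $K\subset\R^{2n}$. The corresponding inequality for the
volume radius can be reversed up to an absolute factor, by the
Rogers--Shephard inequality. This is how Artstein-Avidan, Milman and Ostrover
\cite{AMO08} reduce their volume--capacity inequality to centrally symmetric
bodies. Inequalities of Rogers--Shephard type for billiard lengths, mainly in
the plane, were found by Balitskiy \cite{Ba16}.

Reversing (\ref{e:BM}) is closely tied to the question of how well linear maps
can squeeze a convex body. The {\bf linear cylindrical capacity} is
$$
\cl(K)=\inf\{{\rm area}(\Pi\Psi K)\,|\,\Psi\in{\rm Sp}(2n,\R)\},
$$
where $\Pi$ is the projection onto the $(q_1,p_1)$-plane. It bounds every
normalized symplectic capacity from above. Gluskin and Ostrover \cite{GO16}
proved that
\begin{equation}\label{e:GO}
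\ce(K)\le\cl(K)\le 4\,\ce(K)\qquad\hbox{if }K=-K.
\end{equation}
To our knowledge it has remained open whether (\ref{e:GO}) holds for all
convex bodies with some absolute constant in place of $4$. Applying
(\ref{e:GO}) to $\widehat K$, which lies in a translate of $(n+\frac12)K$, gives
a factor of order $n^2$. The next two theorems, proved in
Section~\ref{sec:sym}, answer the question in the negative and determine the
correct order.

\begin{theorem}\label{th:upper}
Every convex body $K\subset\R^{2n}$ satisfies
$$
\max\{\ce(\widehat K),\,\cl(K)\}\le 8\log_2(2n+1)\,\ce(K).
$$
\end{theorem}

Let $v(\theta)=(e^{i\theta},e^{2i\theta},\dots,e^{ni\theta})\in\C^n$ be the
trigonometric moment curve, and consider its polar body
\begin{equation}\label{e:Kn}
K_n=\{z\in\C^n\,|\,\langle z,v(\theta)\rangle\le1\ \ \forall\theta\in\R\}.
\end{equation}

\begin{theorem}\label{th:lower}
$K_n$ is a $\tau_0$-invariant convex body with the following properties.
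\begin{enumerate}
\item[\bf (i)] $\ce(K_n)\le\ct(K_n)\le\pi/H_n$.
\item[\bf (ii)] $\widehat{K_n}\supset B^{2n}$, $\ce(\widehat{K_n})\ge\pi$ and
$\cl(K_n)\ge 2\pi/3$.
\item[\bf (iii)] The Lagrangian product
$D_n=K_n\times(-iK_n)\subset\R^{2n}_q\times\R^{2n}_p$ satisfies
$\ce(D_n)\le2\pi/H_n$, $\ce(\widehat{D_n})\ge\pi$ and $\cl(D_n)\ge2\pi/3$.
\end{enumerate}
\end{theorem}

The two theorems immediately give:

\begin{corollary}\label{cor:order}
With suprema taken over all convex bodies in $\R^{2n}$,
\begin{align*}
H_n&\le\sup_K\frac{\ce(\widehat K)}{\ce(K)}\le8\log_2(2n+1),\\
\frac23H_n&\le\sup_K\frac{\cl(K)}{\ce(K)}\le8\log_2(2n+1).
\end{align*}
\end{corollary}

Croke and Weinstein \cite{CW81} bounded the action of closed characteristics
from below in terms of the inradius; see \cite[Corollary~1.17]{JL20} for brake
orbits. The inradius can be replaced by the width at the cost of a logarithm.

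\begin{corollary}\label{cor:CW}
Every convex body $K\subset\R^{2n}$ satisfies
$$
\ce(K)\ge\frac{\pi\,\wid(K)^2}{32\log_2(2n+1)},
$$
and this is optimal up to an absolute factor.
\end{corollary}

\begin{proof}
The body $\widehat K$ contains the ball of radius $\wid(K)/2$, so the inequality
follows from Theorem~\ref{th:upper}. By Theorem~\ref{th:lower},
$\wid(K_n)\ge2$ and $\ce(K_n)\le\pi/H_n$.
\end{proof}

\begin{remark}
Both ratios in Corollary~\ref{cor:order} are continuous in the Hausdorff
metric, so the suprema are the same over smooth strictly convex bodies. The
lower bound for $\cl(K_n)$ concerns linear maps only.

The logarithm is related to the one in the Rademacher--Menshov inequality and
in the norm of the triangular projection \cite{KP70}, and our dyadic summation
is borrowed from that circle of ideas. Charikar, Makarychev and Makarychev
\cite{CMM07} found a logarithmic gap of the same kind between the maximum
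acyclic subgraph problem and the cut norm. Leipold and Vallentin \cite{LV24}
connected that problem with the capacity of simplices.
\end{remark}

\subsection{Applications to billiards in bodies of constant width}

Let $\Delta\subset\R^n$ be a convex body. A {\bf generalized closed billiard
trajectory} of {\bf period} $N\ge2$ in $\Delta$ (cf.\ \cite{Gh04,BB09}) is a
sequence $q_j\in\partial\Delta$, $j\in\Z/N\Z$, with $q_j\ne q_{j+1}$ and with
the following property. If
\begin{equation}\label{e:dir}
p_j=\frac{q_{j+1}-q_j}{|q_{j+1}-q_j|},
\end{equation}
then $p_{j-1}-p_j$ is a nonzero outer normal vector of $\Delta$ at $q_j$. The
length of the trajectory is $\sum_j|q_{j+1}-q_j|$.

A double normal realizing the width is a trajectory of period two and length
$2\,\wid(\Delta)$. Correspondingly, \cite[Theorem~1.37]{JL20} states that
\begin{equation}\label{e:JLwidth}
\ct(\Delta\times B^n)\le2\,\wid(\Delta).
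\end{equation}
Shorter trajectories may exist. In an equilateral triangle of side $1$, the
midpoints of the sides form one of length $3/2<\sqrt3$.

Zelditch asked for which convex bodies the shortest trajectories have period
two (see \cite{BB09}). Ghomi \cite{Gh04} proved that this is so when the width
is twice the inradius. D.~Bezdek and K.~Bezdek \cite{BB09} proved it for fat
disk-polygons, which are the planar members of the following class. A {\bf fat
ball-polyhedron} is an intersection of finitely many closed balls of radius $r$
whose centers are at mutual distances at most $r$. Every body of constant width
$r$ is a limit of such sets. K.~Bezdek \cite[Chapter~6]{Be10} posed the problem
of proving or disproving the same statement for fat ball-polyhedra in dimension
$n\ge3$. We are not aware of an earlier solution, even for bodies of constant
width. The following result will be proved in Section~\ref{sec:bill}.

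\begin{theorem}\label{th:bill}
Let $\Delta\subset\R^n$ be a convex body which is an intersection of closed
balls of radius $r$, and suppose that $\wid(\Delta)\ge r$. Then the following
holds.
\begin{enumerate}
\item[\bf (i)] Every generalized closed billiard trajectory in $\Delta$ has
length at least $2\,\wid(\Delta)$. The inequality is strict if the period is at
least three.
\item[\bf (ii)]
$\ce(\Delta\times B^n)=\ct(\Delta\times B^n)=\ce(\widehat\Delta\times B^n)
=2\,\wid(\Delta)$.
\end{enumerate}
\end{theorem}

In particular, (\ref{e:BM}) is an equality for these products.

\begin{corollary}\label{cor:Bezdek}
In every dimension, all shortest generalized closed billiard trajectories in a
body of constant width, or in a fat ball-polyhedron, have period two.
\end{corollary}

\noindent{\bf Organization of the paper.}\\
$\bullet$ Section~\ref{sec:pre} recalls the representation formula and some
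convex geometry.\\
$\bullet$ Section~\ref{sec:sym} proves Theorems~\ref{th:upper} and
\ref{th:lower}.\\
$\bullet$ Section~\ref{sec:bill} proves Theorem~\ref{th:bill} and
Corollary~\ref{cor:Bezdek}.

\section{Preliminaries}\label{sec:pre}

For a point $x$ of a convex body $K$ let
$N_K(x)=\{\nu\,|\,\langle x,\nu\rangle=h_K(\nu)\}$ be the normal cone. A {\bf
generalized closed characteristic} of $K\subset\R^{2n}$ is a nonconstant
absolutely continuous curve $x:\R/T\Z\to\partial K$ with
$\dot x\in J_0N_K(x)$ almost everywhere. It is a {\bf brake} characteristic if
$x(-t)=\tau_0x(t)$ for all $t$. The action of a closed curve is
$A(x)=\frac12\int_0^T\langle-J_0\dot x,x\rangle\,dt$.

\begin{theorem}[Representation formula]\label{th:rep}
Let $K\subset\R^{2n}$ be a convex body.
\begin{enumerate}
\item[\bf (i)] {\rm(\cite{EH89,HZ90}; see \cite{AAO14} for nonsmooth $K$.)}
$\ce(K)$ is the minimum of the positive actions of generalized closed
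characteristics of $K$.
\item[\bf (ii)] {\rm(\cite[Theorem~1.3]{JL20}.)} If $\tau_0K=K$, then $\ct(K)$
is the minimum of the positive actions of generalized brake characteristics
of $K$.
\end{enumerate}
\end{theorem}

Hence $\ce(K)\le\ct(K)$ when $\tau_0K=K$. By the definition of the normal cone,
the action of a generalized closed characteristic has the dual form
\begin{equation}\label{e:dual}
A(x)=\frac12\int_0^Th_K(-J_0\dot x(t))\,dt.
\end{equation}

We use three classical facts (see \cite{Sch14}).
\begin{enumerate}
\item[\bf (F1)] If a convex body $K\subset\R^m$ has its centroid at $0$, then
$-K\subset mK$.
\item[\bf (F2)] A planar convex body $P$ satisfies
${\rm area}(P-P)\le6\,{\rm area}(P)$.
\item[\bf (F3)] A body of constant width $r$ is the intersection of the closed
balls of radius $r$ centered at its points.
\end{enumerate}

The next lemma is also well known. We include its short proof.

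\begin{lemma}\label{lem:ball}
Let $X\subset\R^n$ be compact and suppose that
$\Delta=\bigcap_{x\in X}(x+B^n)$ is a convex body. For every unit vector $u$
there is a point $\xi(u)$ with
$$
\Delta\subset\xi(u)+B^n\qquad\hbox{and}\qquad
h_\Delta(u)=1+\langle\xi(u),u\rangle.
$$
Moreover, $|\xi(u)-\xi(u')|\le2-\wid(\Delta)$ for all unit vectors $u,u'$.
\end{lemma}

\begin{proof}
Take $q\in\Delta$ with $u\in N_\Delta(q)$ and put $\xi(u)=q-u$. This gives the
formula for $h_\Delta(u)$. We have $\Delta=\{g\le1\}$ for the convex function
$g(y)=\max_{x\in X}|y-x|^2$, and $g<1$ in the interior of $\Delta$. Therefore
$u$ is a finite sum $\sum_j\alpha_j(q-x_j)$ with $\alpha_j\ge0$, $x_j\in X$ and
$|q-x_j|=1$. In particular $\sum_j\alpha_j\ge|u|=1$.

For $y\in\Delta$, the inequality $|y-x_j|\le1$ says that
$|y-q|^2\le2\langle q-x_j,q-y\rangle$. Multiplying by $\alpha_j$ and summing, we
get $|y-q|^2\le2\langle u,q-y\rangle$, that is, $|y-\xi(u)|\le1$. Finally, the
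intersection of two unit balls whose centers are at distance $d$ lies in a slab
of thickness $2-d$.
\end{proof}

\section{Proofs of Theorems~\ref{th:upper}, \ref{th:lower}}\label{sec:sym}

\subsection{Proof of Theorem~\ref{th:upper}}

All quantities in the theorem are translation invariant, so we may assume that
$K$ has its centroid at $0$. The function $w_K$ is a norm, and (F1) gives
\begin{equation}\label{e:MR}
w_K\le(2n+1)h_K.
\end{equation}
Put $c=\ce(K)$ and
$$
\alpha=\max\{\omega_0(u,u')\,|\,w_K(u)\le1,\ w_K(u')\le1\}>0.
$$

\noindent{\bf Step 1.} {\it We have $\cl(K)\le1/\alpha$ and
$\ce(\widehat K)\le1/\alpha$.}

Let $u,u'$ realize $\alpha$. Since $\omega_0(u,u'/\alpha)=1$, the functions
$\langle u,\cdot\rangle$ and $\langle u'/\alpha,\cdot\rangle$ are the
coordinates $q_1,p_1$ of a linear symplectic coordinate system. They map $K$
into a rectangle with sides $1$ and $1/\alpha$. Hence $\cl(K)\le1/\alpha$. As
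$w_{\widehat K}=w_K$, the same argument gives
$\ce(\widehat K)\le\cl(\widehat K)\le1/\alpha$.

\vspace*{4pt}\noindent{\bf Step 2.} {\it The dual curve.}

By Theorem~\ref{th:rep}(i) there is a generalized closed characteristic $x$ with
$A(x)=c$. The closed curve $y=-J_0x$ also has action $c$, and
$\int h_K(\dot y)\,dt=2c$ by (\ref{e:dual}). Reparametrize $y$ on $[0,1]$ so that
$h_K(\dot y)=2c$ almost everywhere. Then $y$ is Lipschitz.

Let $\varphi:[0,1]\to[-1,1]$ be measurable. Since $\int_0^1\dot y\,dt=0$ and
$h_K$ is sublinear,
$$
h_K\Bigl(\pm\int_0^1\varphi\dot y\,dt\Bigr)
=h_K\Bigl(\int_0^1(1\pm\varphi)\dot y\,dt\Bigr)
\le2c\int_0^1(1\pm\varphi)\,dt.
$$
Adding these two inequalities we obtain
\begin{equation}\label{e:zonoid}
w_K\Bigl(\int_0^1\varphi\dot y\,dt\Bigr)\le4c.
\end{equation}

\noindent{\bf Step 3.} {\it Inscribed dyadic polygons.}

Let $y_j$ be the piecewise affine closed curve which interpolates $y$ at the
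multiples of $2^{-j}$. Then $A(y_1)=0$. Moreover, $y_j\to y$ uniformly and
$\dot y_j\to\dot y$ in $L^2$, so $A(y_j)\to c$.

Fix $j\ge2$. For $k=1,\dots,2^{j-1}$ let $a_k$ and $b_k$ be the increments of
$y$ on the left and right halves of the $k$-th dyadic interval of length
$2^{1-j}$. Passing from $y_{j-1}$ to $y_j$ replaces each edge $a_k+b_k$ by $a_k$
followed by $b_k$. Thus
$$
A(y_j)-A(y_{j-1})=\frac12\sum_k\omega_0(a_k,b_k).
$$
We estimate this sum in two ways. Let $\varepsilon_k=\pm1$ be independent
uniform random signs, and put
$$
U=\sum_k\varepsilon_k(a_k-b_k),\qquad V=\sum_k\varepsilon_k(a_k+b_k).
$$
By (\ref{e:zonoid}), $w_K(U)\le4c$ and $w_K(V)\le4c$. The expectation of
$\omega_0(U,V)$ is $2\sum_k\omega_0(a_k,b_k)$. Hence
\begin{equation}\label{e:coarse}
A(y_j)-A(y_{j-1})\le4\alpha c^2.
\end{equation}
On the other hand, $h_K(a_k)$ and $h_K(b_k)$ are at most $2c\cdot2^{-j}$. So
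(\ref{e:MR}) yields
\begin{equation}\label{e:fine}
A(y_j)-A(y_{j-1})\le(2n+1)^2\,2^{-j}\alpha c^2.
\end{equation}

Let $m$ be the integer with $2^m\le(2n+1)^2<2^{m+1}$. Summing (\ref{e:coarse})
over $2\le j\le m$ and (\ref{e:fine}) over $j>m$, we get
$$
c\le\bigl(4(m-1)+2\bigr)\alpha c^2\le8\log_2(2n+1)\,\alpha c^2.
$$
Hence $1/\alpha\le8\log_2(2n+1)\,c$, and Step~1 completes the proof. \qed

\subsection{Proof of Theorem~\ref{th:lower}}

The map $z\mapsto1-\langle z,v(\cdot)\rangle$ identifies $\C^n$ with the real
trigonometric polynomials of degree at most $n$ and mean $1$. Under this map
$K_n$ corresponds to the nonnegative ones. Their Fourier coefficients have
modulus at most $1$, so $K_n$ is bounded. It is closed and convex, it contains
$0$ in its interior, and it is $\tau_0$-invariant because
$\tau_0v(\theta)=v(-\theta)$.

\vspace*{4pt}\noindent{\bf (i)} Consider the curve
$$
x(t)=\frac1{H_n}\Bigl(e^{it},\frac{e^{2it}}2,\dots,\frac{e^{nit}}n\Bigr),
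\qquad t\in\R/2\pi\Z.
$$
For all $t$ and $\theta$,
$$
\langle x(t),v(\theta)\rangle
=\frac1{H_n}\sum_{k=1}^n\frac{\cos k(t-\theta)}k\le1,
$$
with equality at $\theta=t$. Hence $x(t)\in\partial K_n$ and
$v(t)\in N_{K_n}(x(t))$. Furthermore, $\dot x=J_0v/H_n$ and $x(-t)=\tau_0x(t)$.
So $x$ is a generalized brake characteristic, with action
$$
A(x)=\frac1{2H_n}\int_0^{2\pi}\langle v(t),x(t)\rangle\,dt=\frac{\pi}{H_n}.
$$
Theorem~\ref{th:rep} gives (i).

\vspace*{4pt}\noindent{\bf (ii)} Let $z\in\C^n$ be a unit vector and put
$g(\theta)=\sum_{k=1}^n\bar z_ke^{ik\theta}$, so that
${\rm Re}\,g=\langle z,v\rangle$. The real trigonometric polynomial
$\frac12(1+|g|^2)$ has degree less than $n$ and mean $1$. It therefore equals
$1-\langle b,v\rangle$ for some $b\in\C^n$. Then
$$
1-\langle b\pm z,v(\theta)\rangle=\tfrac12|1\mp g(\theta)|^2\ge0.
$$
Thus $b\pm z\in K_n$ and $z\in\widehat{K_n}$. This proves
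$\widehat{K_n}\supset B^{2n}$, whence $\ce(\widehat{K_n})\ge\pi$.

Let $\Psi\in{\rm Sp}(2n,\R)$ and $P=\Pi\Psi K_n$. Then
$\frac12(P-P)\supset\Pi\Psi B^{2n}$, and the latter set has area at least $\pi$
by the linear nonsqueezing theorem. By (F2), ${\rm area}(P)\ge4\pi/6$.

\vspace*{4pt}\noindent{\bf (iii)} Let $q(t)=x(t)$ and $p(t)=-ix(t)$. The vector
$(\nu_q,\nu_p)=(v(t),-iv(t))/H_n$ lies in the normal cone of $D_n$ at
$(q(t),p(t))$, and $(\dot q,\dot p)=(-\nu_p,\nu_q)$. Hence $(q,p)$ is a
generalized closed characteristic of $D_n$, with action
$$
\frac12\int_0^{2\pi}\bigl(\langle\nu_q,q\rangle+\langle\nu_p,p\rangle\bigr)dt
=\frac{2\pi}{H_n}.
$$
Since $\widehat{D_n}\supset B^{2n}\times B^{2n}\supset B^{4n}$, the two lower
bounds follow as in (ii). \qed

\section{Proofs of Theorem~\ref{th:bill} and
Corollary~\ref{cor:Bezdek}}\label{sec:bill}

\subsection{Polygons inscribed in the sphere}

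A {\bf closed polygon} $Q$ in $\R^n$ is a cyclic sequence of vertices
$z_1,\dots,z_N$. Its edges are $a_j=z_{j+1}-z_j$, and edges of length zero are
discarded. A {\bf subpolygon} is obtained by deleting vertices and keeping the
cyclic order of the others. Put
\begin{gather*}
L(Q)=\sum_j|a_j|,\qquad S(Q)=\sum_j|a_j|^2,\\
\beta(Q)=\sup\Bigl\{\sum_j\langle x_j,a_j\rangle\,\Bigm|\,
x_j\in\R^n,\ |x_j-x_k|\le1\ \ \forall j,k\Bigr\}.
\end{gather*}
We call $Q$ {\bf good} if $\beta(Q)<L(Q)-2$. The choice $x_j=a_j/(2|a_j|)$ shows
that $\beta(Q)\ge L(Q)/2$. Hence a good polygon has $L(Q)>4$.

The main step in the proof of Theorem~\ref{th:bill} is the following.

\begin{proposition}\label{prop:good}
Let $P$ be a closed polygon with at least three distinct vertices. Suppose that
its vertices lie on the unit sphere and that their convex hull contains $0$.
Then $P$ has a good subpolygon.
\end{proposition}

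The good subpolygon will be either $P$ itself or a triangle. We need three
lemmas. The first one adapts the usual proof of Jung's theorem.

\begin{lemma}\label{lem:Jung}
If $L(Q)>2$ and $S(Q)+(L(Q)-4)^2>8$, then $Q$ is good.
\end{lemma}

\begin{proof}
Write $c_j=|a_j|$, $L=L(Q)$ and $S=S(Q)$. Let the points $x_j$ have mutual
distances at most $1$, and put $\bar x=\sum_jc_jx_j/L$. Since $\sum_ja_j=0$, the
Cauchy--Schwarz inequality gives
\begin{align*}
\Bigl(\sum_j\langle x_j,a_j\rangle\Bigr)^2
&\le\Bigl(\sum_jc_j|x_j-\bar x|\Bigr)^2
\le L\sum_jc_j|x_j-\bar x|^2\\
&=\sum_{j<k}c_jc_k|x_j-x_k|^2\le\frac{L^2-S}2.
\end{align*}
It remains to note that $2(L-2)^2-(L^2-S)=S+(L-4)^2-8$.
\end{proof}

\begin{lemma}\label{lem:Fermat}
If $Q$ is a nondegenerate triangle without obtuse angles, then
$$
\beta(Q)^2\le\tfrac12S(Q)+2\sqrt3\,{\rm area}(Q).
$$
\end{lemma}

\begin{proof}
Let $o$ be the Fermat--Torricelli point, from which each side is seen at the
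angle $2\pi/3$, and let $d_j=|z_j-o|$. For points $x_j$ with mutual distances at
most $1$,
$$
\sum_j\langle x_j,z_{j+1}-z_j\rangle
=\sum_j\langle x_{j-1}-x_j,z_j-o\rangle\le d_1+d_2+d_3.
$$
Put $\sigma=d_1d_2+d_2d_3+d_3d_1$. The law of cosines gives
$S(Q)=2\sum_jd_j^2+\sigma$, and ${\rm area}(Q)=\sqrt3\,\sigma/4$. Hence
$(d_1+d_2+d_3)^2=\frac12S(Q)+2\sqrt3\,{\rm area}(Q)$.
\end{proof}

\begin{lemma}\label{lem:chord}
Let two unit vectors make the angle $\phi\in[0,\pi]$, and let
$c=2\sin(\phi/2)$ be their distance. Then
\begin{enumerate}
\item[\bf (i)] $c^2\le1.46\,\phi$;
\item[\bf (ii)] $\phi\le c+0.17\,c^2$ if $c\le1.9$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We must show that $1-\cos\phi\le0.73\,\phi$. On $[0,\pi/2]$ the left side is
convex, hence at most $2\phi/\pi$. On $[\pi/2,\pi]$ it is concave, hence below
its tangents at $\pi/2$ and $3\pi/4$. These give the upper bounds $\phi-0.57$
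and $0.708\,\phi+0.042$. The first suffices for $\phi\le2$, and the second for
$\phi\ge2$.

(ii) The function $(2\arcsin(c/2)-c)/c^2$ is increasing, since its power series
has nonnegative coefficients. As $\sin(2\pi/5)>0.95$, its value at $c=1.9$ is
less than $(4\pi/5-1.9)/3.61<0.17$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:good}]
Let $z_1,\dots,z_N$ be the vertices of $P$, and let $D\le2$ be the largest
distance between them. Every closed hemisphere contains a vertex. In particular
$D\ge\sqrt2$, and so $L(P)\ge2D>2$.

\vspace*{4pt}\noindent{\bf Case 1.} $D\ge1.9$.

Choose vertices $z,z'$ with $|z-z'|=D$. There is a vertex $z''\ne z,z'$ with
$\langle z'',z+z'\rangle\le0$. If $D<2$, this follows from the hemisphere
property, because $z$ and $z'$ have positive inner product with $z+z'$. If
$D=2$, any third vertex will do.

Let $Q$ be the subpolygon with these three vertices, and put $a=|z''-z|$ and
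$b=|z''-z'|$. Then $a,b\le D$ and
$$
s:=a^2+b^2=4-2\langle z'',z+z'\rangle\ge4\ge D^2.
$$
So $Q$ has no obtuse angle. It is nondegenerate, since its vertices are distinct
points of a sphere. Put $m=ab>0$, $\epsilon=2-D\le0.1$ and $e=\sqrt{4-D^2}$.
From $(D^2-a^2)(D^2-b^2)\ge0$ we get $m\ge De$.

Since ${\rm area}(Q)\le m/2$, Lemma~\ref{lem:Fermat} gives
\begin{align*}
(L(Q)-2)^2-\beta(Q)^2&\ge(a+b-\epsilon)^2-\frac{D^2+s}2-\sqrt3\,m\\
&=\frac{s-4}2+(2-\sqrt3)m-2\epsilon\bigl(\sqrt{s+2m}-1\bigr)+\frac{\epsilon^2}2
=:G(s,m).
\end{align*}
If $D=2$, then $\epsilon=0$ and $G(s,m)>0$. Suppose that $D<2$. On the set
$\{s\ge4,\ m\ge0\}$ both partial derivatives of $G$ are positive, because
$\epsilon\le0.1$. Using $\sqrt{4+2De}=D+e$ and $\epsilon=e^2/(2+D)$, we obtain
$$
G(s,m)\ge G(4,De)\ge e\Bigl((2-\sqrt3)D-\frac{2e(D+e-1)}{2+D}\Bigr).
$$
Both $e$ and $D+e$ decrease with $D$ on $[1.9,2]$, so $e<0.625$ and
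$D+e<2.525$. Therefore
$$
\frac{2e(D+e-1)}{2+D}<\frac{1.25\cdot1.525}{3.9}<0.49<0.5<(2-\sqrt3)D.
$$
Again $G(s,m)>0$. As $L(Q)>2$, the triangle $Q$ is good.

\vspace*{4pt}\noindent{\bf Case 2.} $S(P)+(L(P)-4)^2>8$.

Then $P$ itself is good by Lemma~\ref{lem:Jung}.

\vspace*{4pt}\noindent{\bf Case 3.} $D<1.9$ and $S(P)+(L(P)-4)^2\le8$.

We find a good triangle by averaging. Let $\phi_j$ be the angle between $z_j$
and $z_{j+1}$. Put $\Phi=\sum_j\phi_j$ and $\eta=L(P)-4\le2\sqrt2$. By
Lemma~\ref{lem:chord}(ii),
\begin{equation}\label{e:Phi}
\Phi\le L(P)+0.17\,S(P)\le4+\eta+0.17\,(8-\eta^2)\le4+2\sqrt2<6.83.
\end{equation}
Here we used that $\eta-0.17\,\eta^2$ is increasing for $\eta\le2\sqrt2$.

Choose $\lambda_j\ge0$ with $\sum_j\lambda_j=1$ and $\sum_j\lambda_jz_j=0$. Put
$\theta_0=0$ and $\theta_j=\lambda_1+\cdots+\lambda_j$. Let $z(\theta)$ be the
$1$-periodic step function equal to $z_j$ on $[\theta_{j-1},\theta_j)$, and
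define
$$
F(h)=\int_0^1|z(\theta+h)-z(\theta)|^2\,d\theta,\qquad0\le h\le1.
$$
Since $|z|=1$ and $\int_0^1z\,d\theta=0$, we have $\int_0^1F\,dh=2$. Also
$F(h)=F(1-h)$. Hence
\begin{equation}\label{e:mean}
\int_0^{1/2}F(h)\,dh=1.
\end{equation}

By the triangle inequality on the sphere, the angle between $z(\theta)$ and
$z(\theta+h)$ is at most the sum of those $\phi_j$ for which
$\theta_j\in(\theta,\theta+h]$ modulo $1$. The integral of this sum over
$\theta\in[0,1]$ is $h\Phi$. So Lemma~\ref{lem:chord}(i) and (\ref{e:Phi}) give
$F(h)\le1.46\,\Phi h\le10h$. With (\ref{e:mean}) this yields
$$
\int_{1/6}^{1/2}F(h)\,dh\ge1-\frac{10}{72}=\frac{31}{36}.
$$

For $t\in[0,1/6]$ put $h_1=\frac16+t$, $h_2=\frac13+t$ and $h_3=\frac12-2t$.
Then $h_1+h_2+h_3=1$, and
$$
6\int_0^{1/6}\bigl(F(h_1)+F(h_2)+F(h_3)\bigr)\,dt
=9\int_{1/6}^{1/2}F(h)\,dh\ge\frac{31}4.
$$
The left side is the average, over $t$ and $\theta$, of the sum of the squared
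side lengths of the triangle $z(\theta)$, $z(\theta+h_1)$, $z(\theta+h_1+h_2)$.
Hence one of these triangles $Q$ has $S(Q)\ge31/4$.

Each side length $c$ of $Q$ satisfies $c<1.9$, and therefore also
$c^2>\frac{31}4-2\cdot1.9^2=0.53$. So $0.72<c<1.9$. The inequality
$(c-0.72)(1.9-c)>0$ reads $2.62\,c>c^2+1.368$. Summing over the three sides we
find
$$
L(Q)>\frac{7.75+4.104}{2.62}>\frac92.
$$
Thus $S(Q)+(L(Q)-4)^2>\frac{31}4+\frac14=8$, and $Q$ is good by
Lemma~\ref{lem:Jung}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:bill}}

After rescaling we may assume that $r=1$. The set of centers of the balls is
bounded, and replacing it by its closure does not change $\Delta$. So
Lemma~\ref{lem:ball} applies. Put $w=\wid(\Delta)$ and $\delta=2-w$. The
hypothesis gives $0\le\delta\le1$. For a closed polygon $Q$ with edges $a_j$ let
$$
\ell_\Delta(Q)=\sum_jh_\Delta(a_j).
$$
Since $h_\Delta$ is subadditive, $\ell_\Delta$ does not increase when we pass to
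a subpolygon.

\vspace*{4pt}\noindent{\bf Step 1.} {\it Let $P$ be a closed polygon whose
vertices lie on the unit sphere and contain $0$ in their convex hull. Then
$\ell_\Delta(P)\ge2w$. The inequality is strict if $P$ has at least three
distinct vertices.}

If there are only two distinct vertices, they are antipodal points $\pm z$, and
$\ell_\Delta(P)\ge h_\Delta(2z)+h_\Delta(-2z)\ge2w$.

Otherwise Proposition~\ref{prop:good} gives a good subpolygon $Q$, with edges
$a_j$. By Lemma~\ref{lem:ball}, the points $x_j=-\xi(a_j/|a_j|)$ have mutual
distances at most $\delta$, and $h_\Delta(a_j)=|a_j|-\langle x_j,a_j\rangle$.
Since $L(Q)>4$ and $L(Q)-\beta(Q)>2$, we conclude that
\begin{align*}
\ell_\Delta(P)\ge\ell_\Delta(Q)&\ge L(Q)-\delta\beta(Q)\\
&=(1-\delta)L(Q)+\delta\bigl(L(Q)-\beta(Q)\bigr)>4(1-\delta)+2\delta=2w.
\end{align*}

\noindent{\bf Step 2.} {\it Proof of (i).}

Let $q_1,\dots,q_N$ be a generalized closed billiard trajectory, with directions
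$p_j$ as in (\ref{e:dir}). Let $P$ be the closed polygon with vertices $-p_j$.
These are unit vectors, and $0$ lies in their convex hull because
$\sum_j|q_{j+1}-q_j|\,p_j=0$. Summation by parts gives the discrete form of
(\ref{e:dual}) (cf.\ \cite{AAO14,ABKP16}):
$$
\sum_j|q_{j+1}-q_j|=\sum_j\langle q_j,p_{j-1}-p_j\rangle
=\sum_jh_\Delta(p_{j-1}-p_j)=\ell_\Delta(P).
$$
By Step~1 the length is at least $2w$, and it is larger unless the $p_j$ take
only two values $\pm p$. In that case they alternate, since $p_{j-1}\ne p_j$.
The length is then $N\,w_\Delta(p)\ge Nw$, which exceeds $2w$ if $N\ge3$.

\vspace*{4pt}\noindent{\bf Step 3.} {\it Proof of (ii).}

By Theorem~\ref{th:rep}(i) there is a generalized closed characteristic
$x=(q,p)$ of $\Delta\times B^n$, of period $T$ say, with
$A(x)=\ce(\Delta\times B^n)>0$. Almost everywhere we have
$\dot p\in N_\Delta(q)$ and $\dot q=-\kappa p$, where $\kappa\ge0$ and
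$\kappa=0$ wherever $|p|<1$. Integration by parts gives
$$
A(x)=\int_0^T\langle q,\dot p\rangle\,dt=\int_0^Th_\Delta(\dot p)\,dt
\qquad\hbox{and}\qquad
A(x)=-\int_0^T\langle p,\dot q\rangle\,dt=\int_0^T\kappa\,dt.
$$
Thus $\int_0^T\kappa\,dt>0$, while $\int_0^T\kappa p\,dt=0$ because $q$ is
closed. Hence $0$ lies in the convex hull of the compact set
$\{p(t)\,|\,|p(t)|=1\}$, and so in the convex hull of finitely many of its
points $p(t_1),\dots,p(t_N)$, where $0\le t_1<\cdots<t_N<T$. Let $P$ be the
closed polygon with these vertices. Sublinearity of $h_\Delta$ and Step~1 give
$$
\ce(\Delta\times B^n)=\int_0^Th_\Delta(\dot p)\,dt\ge\ell_\Delta(P)\ge2w.
$$

Conversely, $\ce(\Delta\times B^n)\le\ct(\Delta\times B^n)\le2w$ by
Theorem~\ref{th:rep} and (\ref{e:JLwidth}). Finally, let $u$ be a unit vector
with $w_\Delta(u)=w$. The orthogonal projection of $\widehat\Delta\times B^n$
onto the complex line spanned by $(u,0)$ and $(0,u)$ is a rectangle of area
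$2w$. Together with (\ref{e:BM}) this gives
$$
2w=\ce(\Delta\times B^n)\le\ce(\widehat\Delta\times B^n)
\le\cl(\widehat\Delta\times B^n)\le2w.
$$
This completes the proof. \qed

\subsection{Proof of Corollary~\ref{cor:Bezdek}}

A body of constant width satisfies the hypotheses of Theorem~\ref{th:bill} by
(F3). Let $\Delta$ be a fat ball-polyhedron with $r=1$ and set of centers $X$.
By Jung's theorem $X$ lies in a ball of radius less than $1$, so $\Delta$ is a
convex body. Fatness means that $X\subset\Delta$. Hence each point $\xi(u)$ of
Lemma~\ref{lem:ball} is within distance $1$ of every point of $X$, that is,
$\xi(u)\in\Delta$. It follows that
$w_\Delta(u)\ge h_\Delta(u)-\langle\xi(u),u\rangle=1$ for every unit vector $u$.
So Theorem~\ref{th:bill} applies in this case too.

Now let $u$ be a unit vector with $w_\Delta(u)=w:=\wid(\Delta)$. Since
$\Delta-\Delta\supset wB^n$, we can write $wu=q_1-q_2$ with $q_1,q_2\in\Delta$.
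Then $u\in N_\Delta(q_1)$ and $-u\in N_\Delta(q_2)$, so $q_1,q_2$ is a
trajectory of period two and length $2w$. By Theorem~\ref{th:bill}(i) it is a
shortest one, and every trajectory of larger period is strictly longer. \qed

\end{document}
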